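\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\O{\mathcal{O}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Var}{Var}

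\title{Cutting and pasting of saturated categories over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Mayer--Vietoris relation in the Grothendieck group of smooth proper dg categories. When two categories are each assembled from two halves along a common middle, and are compared by a suitable functor, their gluing has a second semiorthogonal decomposition in which the halves are exchanged. We deduce that if two smooth proper varieties have derived equivalent open subsets, by an equivalence that respects a division of the boundaries into disjoint pieces, then the difference of their classes is a sum of local terms. The proofs work over any field and use neither resolution of singularities nor weak factorization.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of any characteristic. A dg category over $k$ is \textit{saturated} if it is smooth and proper. The basic example is the derived category $D^b(X)$ of a smooth proper variety $X$. Bondal, Larsen and Lunts \cite{BLL} introduced the Grothendieck group $K_0(\Sat_k)$, which is generated by the saturated categories and has one relation for each semiorthogonal decomposition. We abbreviate $[D^b(X)]$ to $[X]$.

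In characteristic zero they showed that $X\mapsto [X]$ extends to a homomorphism
\begin{equation}\label{measure}
K_0(\Var_k)\to K_0(\Sat_k).
\end{equation}
Thus every identity obtained by cutting and pasting varieties holds for their derived categories. Their proof goes through Bittner's presentation \cite{Bi}, and so through weak factorization \cite{AKMW}. For this reason the existence of (\ref{measure}) is an open problem in positive characteristic. Even in characteristic zero, the method gives no information on noncommutative categories, or on varieties whose open subsets are derived equivalent without being isomorphic. This leads to the following question.

\begin{ques}\label{ques}
Suppose that two saturated categories agree away from several disjoint pieces. Is the difference of their classes in $K_0(\Sat_k)$ a sum of local terms, one for each piece?
\end{ques}

We answer it positively whenever the agreement is induced by a functor with adjoints. The relation comes from two decompositions of a single category. The terms in the statement are defined in \S\ref{gluing} and \S\ref{exchange}.

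\begin{theorem}[Theorem \ref{main}]\label{thmA}
For $i=1,2$, let $\Phi_i:\A_i\to\B_i$ be a functor over a category $\M$. Assume that $\Phi_1$ has a right adjoint over $\M$ and that $\Phi_2$ has a left adjoint over $\M$. Then the gluing along $\Phi_1\times\Phi_2$ has semiorthogonal decompositions
\[
\<\A_1\times_{\M}\A_2,\ \B_1\times_{\M}\B_2\>\quad\text{and}\quad
\<\B_1\times_{\M}\A_2,\ \A_1\times_{\M}\B_2\>.
\]
\end{theorem}

For varieties, the required functors exist under a natural condition on supports. Let $X$ and $Y$ be smooth proper varieties with open subsets $U\subset X$ and $V\subset Y$. Write
\[
X\setminus U=Z_1\sqcup\dots\sqcup Z_n,\qquad Y\setminus V=Z_1'\sqcup\dots\sqcup Z_n'
\]
as disjoint unions of closed subsets. We say that $P\in D^b(U\times V)$ \textit{respects the boundaries} if the closure of its support in $X\times Y$ lies in $(U\times V)\cup\bigcup_i (Z_i\times Z_i')$.

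\begin{theorem}[Theorem \ref{varieties}]\label{thmB}
Assume that $P$ respects the boundaries and induces an equivalence $D^b(U)\to D^b(V)$. For $I\subset\{1,\dots,n\}$, let $\N_I$ be the category obtained by patching $D^b(V\cup Z_i')$ for $i\in I$ and $D^b(U\cup Z_i)$ for $i\notin I$ along this equivalence. Then $\N_I$ is saturated, and there are classes $\delta_1,\dots,\delta_n\in K_0(\Sat_k)$ with
\[
[\N_I]=[X]+\sum_{i\in I}\delta_i\quad\text{for all } I.
\]
In particular $[Y]-[X]=\delta_1+\dots+\delta_n$. The class $\delta_i$ depends only on $U\cup Z_i$, $V\cup Z_i'$ and $P$.
\end{theorem}

This applies, for instance, to smooth proper models of dual abelian schemes over a curve (Example \ref{abelian}). When $P$ is the diagonal, we obtain a family of relations predicted by (\ref{measure}).

\begin{theorem}[Corollary \ref{scissors}]\label{thmC}
Let $L_0,L_1,R_0,R_1$ be varieties with a common open subset $U$. Assume that the four schemes $X_{ij}=L_i\cup_U R_j$ are smooth and proper. Then
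\[
[X_{00}]+[X_{11}]=[X_{01}]+[X_{10}]\quad\text{in } K_0(\Sat_k).
\]
\end{theorem}

These results fall short of constructing (\ref{measure}) in positive characteristic. They establish one family of the relations that it requires, and that problem remains open. Theorem \ref{thmC} is new only where resolution of singularities is unavailable. If $X_{00}$ and $X_{11}$ are dominated by a smooth proper variety, isomorphically over $U$, then it also follows by splitting off the kernels of the direct image functors, using \cite{CR}. That argument does not apply to Theorems \ref{thmA} and \ref{thmB}.

The proof uses the mutations of Bondal and Kapranov \cite{BK}, and the gluing of categories as developed by Kuznetsov and Lunts \cite{KL} and by Orlov \cite{Or}. It rests on a known periodicity: a decomposition whose gluing functor is an equivalence returns to itself after three mutations. This is the case $N=3$ of the theory of Dyckerhoff, Kapranov and Schechtman \cite{DKS}. An odd number of mutations interchanges the two components. Our observation is that the three mutations can be carried out on one half only, because they have no effect on the middle.

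\subsection{Organization}
Section \ref{group} recalls the Grothendieck group and shows how to patch decompositions. Section \ref{gluing} describes three decompositions of a gluing. Theorem \ref{thmA} is proved in section \ref{exchange}. Section \ref{local} constructs the local terms, and section \ref{geom} treats varieties.

\subsection{Notation}
A \textit{category} is a small, idempotent complete, $k$-linear stable $\infty$-category. Equivalently, it is a dg category over $k$ up to Morita equivalence. Functors are exact and $k$-linear, $\Hom$ denotes the complex of morphisms, and all fibre products are homotopy fibre products. We write $\fib(f)=\cone(f)[-1]$. Functors between derived categories are derived.

\section{The Grothendieck Group of Saturated Categories}\label{group}

\begin{defn}
A \textit{semiorthogonal decomposition} $\G=\<\N,\N'\>$ is a pair of thick subcategories such that $\Hom(\N',\N)=0$ and every $g\in\G$ fits in a triangle $n'\to g\to n$ with $n'\in\N'$ and $n\in\N$.
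\end{defn}

We use the following standard fact, see \cite{LuS}, \cite[\S4]{KL} and \cite[\S3]{Or}.

\begin{thm}\label{saturated}
Let $\G=\<\N,\N'\>$ be a proper category. Then $\G$ is saturated if and only if $\N$ and $\N'$ are saturated.
\end{thm}

\begin{defn}
The group $K_0(\Sat_k)$ is generated by the equivalence classes of saturated categories, subject to $[\G]=[\N]+[\N']$ whenever $\G=\<\N,\N'\>$.
\end{defn}

Given functors $\rho_i:\G_i\to\G_0$ for $i=1,2$, an object of $\G_1\times_{\G_0}\G_2$ is a pair $(g_1,g_2)$ with an isomorphism $\rho_1g_1\cong\rho_2g_2$. The complex of morphisms between two such objects is the fibre product of the corresponding complexes in $\G_1$, $\G_0$ and $\G_2$.

\begin{lem}\label{patch}
Let $\G_i=\<\N_i,\N_i'\>$ for $i=0,1,2$. Assume that $\rho_i(\N_i)\subset\N_0$ and $\rho_i(\N_i')\subset\N_0'$ for $i=1,2$. Then
\[
\G_1\times_{\G_0}\G_2=\<\N_1\times_{\N_0}\N_2,\ \N_1'\times_{\N_0'}\N_2'\>.
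\]
\end{lem}

\begin{proof}
The two categories on the right are thick subcategories of the one on the left. They are semiorthogonal because a fibre product of zero complexes is zero.

Let $\mathcal{T}_i$ be the category of triangles $n'\to g\to n$ with $n'\in\N_i'$ and $n\in\N_i$. Such a triangle is determined functorially by its middle term, so the functor $\mathcal{T}_i\to\G_i$ is an equivalence. By assumption, $\rho_i$ maps $\mathcal{T}_i$ to $\mathcal{T}_0$. Hence $\mathcal{T}_1\times_{\mathcal{T}_0}\mathcal{T}_2\to\G_1\times_{\G_0}\G_2$ is an equivalence. This gives the required triangle for every object.
\end{proof}

\section{Gluing Along a Functor}\label{gluing}

\begin{defn}
Let $\Phi:\A\to\B$ be a functor. The \textit{gluing} $\G(\Phi)$ is the category of triples $g=(a,b,f)$ with $a\in\A$, $b\in\B$ and $f:\Phi a\to b$. In other words, it is the fibre product of $\Phi$ with the source functor from the category of arrows in $\B$.
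\end{defn}

For $g=(a,b,f)$ and $g'=(a',b',f')$ we have
\begin{equation}\label{hom}
\Hom(g,g')=\fib\bigl(\Hom(a,a')\oplus\Hom(b,b')\to\Hom(\Phi a,b')\bigr).
\end{equation}
Define functors $q,c:\G(\Phi)\to\B$ by $q(g)=b$ and $c(g)=\fib(f)$. We consider three full subcategories:
\[
\cP(\Phi)=\{(a,0,0)\}=\ker q,\qquad \Q(\Phi)=\{(0,b,0)\},\qquad \U(\Phi)=\ker c.
\]
By (\ref{hom}), we have $\cP(\Phi)\cong\A$ and $\Q(\Phi)\cong\B$. The functor $u(a)=(a,\Phi a,\id)$ is an equivalence from $\A$ to $\U(\Phi)$. We omit $\Phi$ from the notation when it is clear.

\begin{lem}\label{three}
Let $\Phi:\A\to\B$ be a functor.
\begin{enumerate}
\item We have $\G(\Phi)=\<\cP,\Q\>$. If $\A$ and $\B$ are saturated, then so is $\G(\Phi)$.
\item Assume that $\Phi$ has a right adjoint $\Phi^R$, with counit $\epsilon$. Then $\G(\Phi)=\<\V,\cP\>$, where $\V$ consists of the objects isomorphic to
\[
v(b)=(\Phi^Rb,\ b,\ \epsilon_b),\qquad b\in\B.
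\]
The functor $q:\V\to\B$ is an equivalence.
\item Assume that $\Phi$ has a left adjoint $\Phi^L$, with unit $\eta$. Then $\G(\Phi)=\<\U,\W\>$, where $\W$ consists of the objects isomorphic to
\[
w(b)=\bigl(\Phi^Lb,\ \cone(\eta_b),\ \Phi\Phi^Lb\to\cone(\eta_b)\bigr),\qquad b\in\B.
\]
The functor $c:\W\to\B$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Formula (\ref{hom}) gives $\Hom(\Q,\cP)=0$, and there is a triangle $(0,b,0)\to(a,b,f)\to(a,0,0)$. The same formula shows that $\G(\Phi)$ is proper if $\A$ and $\B$ are. Now apply Theorem \ref{saturated}.

(2) The map $\Hom(a,\Phi^Rb')\to\Hom(\Phi a,b')$ is an isomorphism. So (\ref{hom}) gives $\Hom(g,v(b'))=\Hom(q(g),b')$. Thus $v$ is right adjoint to $q$, and the counit $qv\to\id$ is an isomorphism. It follows that $v$ is fully faithful and that $\Hom(\cP,\V)=0$. The fibre of the unit $g\to vq(g)$ is killed by $q$, so it lies in $\cP$.

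(3) Define $\W$ as the left orthogonal of $\U$. Formula (\ref{hom}) gives
\[
\Hom(u(a),g')=\Hom(a,a'),\qquad \Hom((0,b,0),g')=\Hom(b,b').
\]
The object $w(b)$ is the cone of the map $(0,b,0)\to u(\Phi^Lb)$ given by $\eta_b$. Therefore
\[
\Hom(w(b),u(a'))=\fib\bigl(\Hom(\Phi^Lb,a')\to\Hom(b,\Phi a')\bigr)=0,
\]
because the map in brackets is the adjunction isomorphism. Hence $w(b)\in\W$. We also have $c(w(b))\cong b$.

Next, every $g=(a,b,f)$ fits in a triangle $u(a)\to g\to(0,c(g)[1],0)$. For $x\in\W$, this triangle and (\ref{hom}) give
\begin{equation}\label{ff}
\Hom(x,g)\cong\Hom\bigl(x,(0,c(g)[1],0)\bigr)\cong\Hom(c(x),c(g)),
\end{equation}
and the composite is the map induced by $c$. So $c:\W\to\B$ is fully faithful. It is essentially surjective since $c(w(b))\cong b$. In particular, every object of $\W$ is isomorphic to some $w(b)$.

Finally, given $g$, put $x=w(c(g))$. By (\ref{ff}), the isomorphism $c(x)\cong c(g)$ comes from a map $x\to g$. The cone of this map is killed by $c$, so it lies in $\U$.
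\end{proof}

\begin{ex}\label{identity}
Let $\Phi$ be the identity of a category $\M$. Then $\G(\id)$ is the category of arrows in $\M$. The units and counits are isomorphisms, so $\V=\U$ and $\W=\cP$. The decompositions in (2) and (3) therefore coincide:
\[
\G(\id)=\<\U(\id),\cP(\id)\>.
\]
The functors $q:\U(\id)\to\M$ and $c:\cP(\id)\to\M$ are equivalences.
\end{ex}

For a general $\Phi$, the components in (2) are equivalent to $\B$ and $\A$, in this order. Those in (3) are equivalent to $\A$ and $\B$.

\section{Exchange of Halves}\label{exchange}

Fix a category $\M$. A \textit{category over} $\M$ is a category $\A$ with a functor $\alpha:\A\to\M$. If $\beta:\B\to\M$ is another one, a \textit{functor over} $\M$ is a functor $\Phi:\A\to\B$ with an isomorphism $\beta\Phi\cong\alpha$.

\begin{defn}
Let $\Phi:\A\to\B$ be a functor over $\M$.
\begin{itemize}
\item It has a \textit{right adjoint over} $\M$ if it has a right adjoint and $\beta$ sends the counit $\Phi\Phi^R\to\id$ to an isomorphism.
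\item It has a \textit{left adjoint over} $\M$ if it has a left adjoint and $\beta$ sends the unit $\id\to\Phi\Phi^L$ to an isomorphism.
\item It is a \textit{modification} if it has both.
\end{itemize}
\end{defn}

One should think of $\M$ as an open subset, and of $\Phi$ as a correspondence that is the identity on it.

\begin{thm}\label{main}
For $i=1,2$, let $\Phi_i:(\A_i,\alpha_i)\to(\B_i,\beta_i)$ be a functor over $\M$. Assume that $\Phi_1$ has a right adjoint over $\M$ and that $\Phi_2$ has a left adjoint over $\M$. Let
\[
\Phi=\Phi_1\times\Phi_2:\A_1\times_{\M}\A_2\to\B_1\times_{\M}\B_2.
\]
Then $\G(\Phi)$ has semiorthogonal decompositions
\[
\<\A_1\times_{\M}\A_2,\ \B_1\times_{\M}\B_2\>\quad\text{and}\quad
\<\B_1\times_{\M}\A_2,\ \A_1\times_{\M}\B_2\>.
\]
If the source and target of $\Phi$ are saturated, then all four components are saturated, and
\[
[\A_1\times_{\M}\A_2]+[\B_1\times_{\M}\B_2]=[\B_1\times_{\M}\A_2]+[\A_1\times_{\M}\B_2].
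\]
\end{thm}

\begin{proof}
The first decomposition is Lemma \ref{three}(1). For the second, define
\[
\rho_i:\G(\Phi_i)\to\G(\id_{\M}),\qquad (a,b,f)\mapsto(\alpha_ia,\ \beta_ib,\ \beta_if),
\]
where we identify $\beta_i\Phi_ia$ with $\alpha_ia$. Then $q\rho_i=\beta_iq$ and $c\rho_i=\beta_ic$. Fibre products commute with one another and with the formation of arrow categories. Hence
\[
\G(\Phi)=\G(\Phi_1)\times_{\G(\id_{\M})}\G(\Phi_2).
\]
We apply Lemma \ref{three}(2) to $\Phi_1$, Lemma \ref{three}(3) to $\Phi_2$, and Example \ref{identity} to the middle:
\[
\G(\Phi_1)=\<\V(\Phi_1),\cP(\Phi_1)\>,\quad
\G(\id_{\M})=\<\U(\id),\cP(\id)\>,\quad
\G(\Phi_2)=\<\U(\Phi_2),\W(\Phi_2)\>.
\]

We check that $\rho_1$ and $\rho_2$ respect these decompositions.
\begin{itemize}
\item The arrow $\rho_1v(b)$ is $\beta_1$ applied to the counit. It is an isomorphism by assumption, so $\rho_1\V(\Phi_1)\subset\U(\id)$.
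\item The target of the arrow $\rho_2w(b)$ is the cone of $\beta_2$ applied to the unit. It is zero by assumption, so $\rho_2\W(\Phi_2)\subset\cP(\id)$.
\item The inclusions $\rho_1\cP(\Phi_1)\subset\cP(\id)$ and $\rho_2\U(\Phi_2)\subset\U(\id)$ hold by definition.
\end{itemize}
Lemma \ref{patch} now gives
\[
\G(\Phi)=\bigl\<\V(\Phi_1)\times_{\U(\id)}\U(\Phi_2),\ \ \cP(\Phi_1)\times_{\cP(\id)}\W(\Phi_2)\bigr\>.
\]

It remains to identify the components. For the first, use the equivalences
\[
q:\V(\Phi_1)\to\B_1,\qquad q:\U(\id)\to\M,\qquad u:\A_2\to\U(\Phi_2).
\]
They turn $\rho_1$ into $\beta_1$, and $\rho_2$ into $q\rho_2u=\beta_2\Phi_2\cong\alpha_2$. So the first component is $\B_1\times_{\M}\A_2$.

For the second, use the equivalences
\[
\cP(\Phi_1)\cong\A_1,\qquad c:\cP(\id)\to\M,\qquad c:\W(\Phi_2)\to\B_2.
\]
Since $c\rho_1(a,0,0)=\alpha_1a$ and $c\rho_2=\beta_2c$, they turn $\rho_1$ into $\alpha_1$ and $\rho_2$ into $\beta_2$. So the second component is $\A_1\times_{\M}\B_2$.

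The last assertion follows from Lemma \ref{three}(1) and Theorem \ref{saturated}.
\end{proof}

\begin{ex}
The functors $\Phi_i$ cannot be dispensed with. Take $\M=D^b(\mathbb{P}^1)$, with the subcategories $\A_1=\A_2=\<\O\>$ and $\B_1=\B_2=\<\O(1)\>$. Then $\A_1\times_{\M}\A_2$ and $\B_1\times_{\M}\B_2$ are equivalent to $D^b(k)$, while the two mixed categories are zero. The dimension of Hochschild homology shows that the relation fails.
\end{ex}

\section{Local Terms}\label{local}

\begin{lem}\label{formal}
\leavevmode
\begin{enumerate}
\item If $\Phi$ has a right adjoint over $\M$, then $\Phi^R$ is a functor over $\M$, and it has a left adjoint over $\M$.
\item A finite fibre product of modifications over $\M$ is a modification.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The counit $\epsilon$ gives an isomorphism $\alpha\Phi^R\cong\beta\Phi\Phi^R\cong\beta$. The left adjoint of $\Phi^R$ is $\Phi$. Let $\eta:\id\to\Phi^R\Phi$ be the unit. Applying $\beta$ to the identity $\epsilon\Phi\circ\Phi\eta=\id$ shows that $\beta\Phi\eta\cong\alpha\eta$ is an isomorphism.

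(2) Make each $\Phi_i^R$ a functor over $\M$ as in (1). Each counit then lies over the identity of $\M$. So these functors and counits define a functor $\Psi=\prod\Phi_i^R$ and a map $\Phi\Psi\to\id$, which becomes an isomorphism in $\M$. The induced map $\Hom(x,\Psi y)\to\Hom(\Phi x,y)$ is the fibre product of the adjunction isomorphisms of the $\Phi_i$. Hence $\Psi$ is a right adjoint over $\M$. The argument for left adjoints is dual.
\end{proof}

Let $\Phi_i:\A_i\to\B_i$ be modifications over $\M$, for $1\leqslant i\leqslant n$. For $I\subset\{1,\dots,n\}$, let $\N_I$ be the fibre product over $\M$ of the $\B_i$ with $i\in I$ and the $\A_i$ with $i\notin I$.

\begin{thm}\label{additive}
Assume that $\N_{\emptyset}$ and $\N_{\{1,\dots,n\}}$ are saturated. Then every $\N_I$ is saturated. If we put $\delta_i=[\N_{\{i\}}]-[\N_{\emptyset}]$, then
\[
[\N_I]=[\N_{\emptyset}]+\sum_{i\in I}\delta_i.
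\]
\end{thm}

\begin{proof}
Group the factors into those indexed by $I$ and those indexed by its complement. An empty group contributes the identity of $\M$. By Lemma \ref{formal}(2), Theorem \ref{main} applies to the functor $\N_{\emptyset}\to\N_{\{1,\dots,n\}}$. It shows that $\N_I$ is saturated.

Now let $i\notin I$. Consider the functor $\N_{\emptyset}\to\N_{I\cup\{i\}}$ given by $\Phi_j$ for $j\in I\cup\{i\}$ and by the identity on the other factors. Group the factors into the $i$-th one and the rest. Theorem \ref{main} gives
\[
[\N_{\emptyset}]+[\N_{I\cup\{i\}}]=[\N_{\{i\}}]+[\N_I].
\]
The formula follows by induction on the size of $I$.
\end{proof}

The next result shows that $\delta_i$ is unaffected by changes in the other pieces.

\begin{thm}\label{locality}
Let $\Phi:\A\to\B$ and $\Psi:\C\to\C'$ be modifications over $\M$. Assume that $\B\times_{\M}\C$ and $\A\times_{\M}\C'$ are saturated. Then so are $\A\times_{\M}\C$ and $\B\times_{\M}\C'$, and
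\[
[\B\times_{\M}\C]-[\A\times_{\M}\C]=[\B\times_{\M}\C']-[\A\times_{\M}\C'].
\]
\end{thm}

\begin{proof}
The functor $\Psi$ has a right adjoint over $\M$. By Lemma \ref{formal}(1), the functor $\Phi^R$ has a left adjoint over $\M$. Apply Theorem \ref{main} to
\[
\Psi\times\Phi^R:\C\times_{\M}\B\to\C'\times_{\M}\A.\qedhere
\]
\end{proof}

We can also cut one category and paste it back differently. Let $\A=\A_1\times_{\M}\A_2$ be saturated. Call an autoequivalence $\theta$ of $\M$ \textit{extendable} if there are modifications $(\A_i,\theta\alpha_i)\to(\A_i,\alpha_i)$ for $i=1,2$. Put
\[
\A_{\theta}=(\A_1,\theta\alpha_1)\times_{\M}(\A_2,\alpha_2).
\]

\begin{prop}\label{reglue}
If $\theta$ and $\theta'$ are extendable, then $\A_{\theta}$, $\A_{\theta'}$ and $\A_{\theta'\theta}$ are saturated, and
\[
[\A_{\theta'\theta}]-[\A]=([\A_{\theta}]-[\A])+([\A_{\theta'}]-[\A]).
\]
\end{prop}

\begin{proof}
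Composing both structure functors with the same autoequivalence does not change a fibre product. So the product of the two modifications for $\theta$ has source and target equivalent to $\A$. By Theorem \ref{main}, the category $\A_{\theta}$ is saturated. The same holds for $\A_{\theta'}$.

Composing the structure functors with $\theta'^{-1}$ turns the second modification for $\theta'$ into a modification $(\A_2,\alpha_2)\to(\A_2,\theta'^{-1}\alpha_2)$. Take its product with $(\A_1,\theta\alpha_1)\to(\A_1,\alpha_1)$. The source is $\A_{\theta}$ and the target is equivalent to $\A_{\theta'}$. The two mixed categories are equivalent to $\A$ and $\A_{\theta'\theta}$. Theorem \ref{main} finishes the proof.
\end{proof}

\begin{rem}
The additivity in Proposition \ref{reglue} is analogous to that of the motivic invariants of birational maps introduced by Lin and Shinder \cite{LS}.
\end{rem}

\section{Derived Categories of Varieties}\label{geom}

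We return to the notation of Theorem \ref{thmB}. Put $X_i=U\cup Z_i$ and $Y_i=V\cup Z_i'$. These are open in $X$ and $Y$. We use three standard facts.
\begin{enumerate}
\item[(a)] If $Z$ is closed in a smooth variety $X$, then $D^b(X\setminus Z)$ is the Verdier quotient of $D^b(X)$ by the complexes supported on $Z$ \cite{TT}.
\item[(b)] Perfect complexes satisfy Zariski descent, see \cite{TT}, \cite{To}. Since $X_i\cap X_j=U$ for $i\neq j$, the category $D^b(X)$ is the fibre product of the $D^b(X_i)$ over $D^b(U)$.
\item[(c)] A Fourier--Mukai functor $D^b(X)\to D^b(Y)$ between smooth proper varieties with kernel $K$ has a left and a right adjoint. By Grothendieck duality, their kernels are $K^{\vee}\otimes\omega_Y[\dim Y]$ and $K^{\vee}\otimes\omega_X[\dim X]$, compare \cite[Proposition 5.9]{Hu}.
\end{enumerate}

Let $P\in D^b(U\times V)$ respect the boundaries, and let $S$ be the closure of its support in $X\times Y$. Then
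\[
S\cap(U\times Y)=S\cap(U\times V)=S\cap(X\times V).
\]
So the support of $P$ is proper over $U$ and over $V$, and $P$ defines a functor $\Phi_P:D^b(U)\to D^b(V)$. Assume that it is an equivalence. Put $\M=D^b(V)$. We regard $D^b(Y_i)$ as a category over $\M$ by restriction, and $D^b(X_i)$ by restriction followed by $\Phi_P$.

\begin{lem}\label{extend}
For each $i$ there is a modification $\Phi_i:D^b(X_i)\to D^b(Y_i)$ over $\M$.
\end{lem}

\begin{proof}
Represent $P$ by a bounded complex of coherent sheaves, each supported on $S\cap(U\times V)$. Its termwise direct image on $X\times Y$ is a complex of quasi-coherent sheaves supported on $S$. It contains a coherent subcomplex $K$ that restricts to $P$. Let $\Phi:D^b(X)\to D^b(Y)$ be the functor with kernel $K$.

By (c), the kernels of $\Phi$, $\Phi^L$ and $\Phi^R$ are supported on $S$. A point of $S$ has its first coordinate in $Z_j$ exactly when its second coordinate is in $Z_j'$. Hence $\Phi$ takes complexes supported on $Z_j$ to complexes supported on $Z_j'$, and its adjoints do the reverse. By (a), these three functors and their units and counits descend to adjunctions between $D^b(X_i)$ and $D^b(Y_i)$. Let $\Phi_i$ be the functor induced by $\Phi$.

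They descend further to adjunctions between $D^b(U)$ and $D^b(V)$. The functor induced there by $\Phi$ is $\Phi_P$, because $S\cap(X\times V)\subset U\times V$. So $\Phi_i$ is a functor over $\M$. Since $\Phi_P$ is an equivalence, the units and counits become isomorphisms over $U$ and $V$. Thus $\Phi_i$ is a modification.
\end{proof}

\begin{thm}\label{varieties}
For $I\subset\{1,\dots,n\}$, let $\N_I$ be the fibre product over $\M$ of the $D^b(Y_i)$ with $i\in I$ and the $D^b(X_i)$ with $i\notin I$. Then $\N_I$ is saturated, and
\[
[\N_I]=[X]+\sum_{i\in I}\delta_i,\qquad\text{where }\delta_i=[\N_{\{i\}}]-[X].
\]
The class $\delta_i$ is the same for every smooth proper variety $X$ containing $X_i$ as an open subset.
\end{thm}

\begin{proof}
By (b), we have $\N_{\emptyset}\cong D^b(X)$ and $\N_{\{1,\dots,n\}}\cong D^b(Y)$. The first assertion follows from Lemma \ref{extend} and Theorem \ref{additive}.

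Let $X'$ be another smooth proper variety containing $X_i$ as an open subset. The set $Z_i$ is proper, so it is closed in $X'$. Divide the two boundaries as
\[
X\setminus U=Z_i\sqcup(X\setminus X_i),\qquad X'\setminus U=Z_i\sqcup(X'\setminus X_i).
\]
Since $X$ and $X'$ are separated, the diagonal of $X_i$ is closed in $X_i\times X'$ and in $X\times X_i$. Hence the structure sheaf of the diagonal of $U$ respects these boundaries. Lemma \ref{extend} gives a modification
\[
\Psi:D^b(X\setminus Z_i)\to D^b(X'\setminus Z_i)
\]
over $D^b(U)\cong\M$. We apply Theorem \ref{locality} to $\Phi_i$ and $\Psi$. The two categories that it requires to be saturated are $\N_{\{i\}}$ and $D^b(X')$. Its conclusion says that $X$ and $X'$ give the same class $\delta_i$.
\end{proof}

\begin{cor}\label{scissors}
Let $L_0,L_1,R_0,R_1$ be varieties with a common open subset $U$. Assume that the four schemes $X_{ij}=L_i\cup_UR_j$ are smooth and proper. Then there is a saturated category with semiorthogonal decompositions
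\[
\<D^b(X_{00}),D^b(X_{11})\>\quad\text{and}\quad\<D^b(X_{10}),D^b(X_{01})\>.
\]
In particular, $[X_{00}]+[X_{11}]=[X_{01}]+[X_{10}]$.
\end{cor}

\begin{proof}
Since $X_{01}$ and $X_{10}$ are separated, the diagonal $\Delta$ of $U$ is closed in $L_0\times R_1$ and in $R_0\times L_1$. Let $(x,y)$ be a point of the closure of $\Delta$ in $X_{00}\times X_{11}$ that is not on $\Delta$. If $x\in L_0$, then $y\notin R_1$. If $x\in R_0$, then $y\notin L_1$. It follows that $x\notin U$, and that $(x,y)$ lies in
\[
(L_0\setminus U)\times(L_1\setminus U)\quad\text{or in}\quad(R_0\setminus U)\times(R_1\setminus U).
\]
So $\O_{\Delta}$ respects the boundaries. Lemma \ref{extend} gives modifications $D^b(L_0)\to D^b(L_1)$ and $D^b(R_0)\to D^b(R_1)$ over $D^b(U)$. The claim follows from Theorem \ref{main} and (b).
\end{proof}

\begin{cor}\label{curve}
Let $X$ and $Y$ be smooth proper varieties with morphisms to a curve $C$. Let $W=C\setminus\{p_1,\dots,p_n\}$ for closed points $p_i$. Assume that a kernel in $D^b(X_W\times_WY_W)$ induces an equivalence $D^b(X_W)\to D^b(Y_W)$. Then
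\[
[Y]-[X]=\delta_1+\dots+\delta_n,
\]
where $\delta_i$ depends only on the kernel and on the two families over $W\cup\{p_i\}$.
\end{cor}

\begin{proof}
Let $Z_i$ and $Z_i'$ be the fibres over $p_i$. The closure of the support of the kernel lies in the closed subscheme $X\times_CY$ of $X\times Y$. So the kernel respects the boundaries, and Theorem \ref{varieties} applies.
\end{proof}

\begin{ex}\label{abelian}
Let $X_W\to W$ be an abelian scheme over a smooth curve, and let $Y_W\to W$ be its dual. The Poincar\'e bundle induces an equivalence of their derived categories \cite{Mu}. Corollary \ref{curve} therefore applies to any smooth proper models $X$ and $Y$ over $C$. Over each $p_i$ one may choose either the fibre of $X$ or the fibre of $Y$. By Theorem \ref{varieties}, all $2^n$ resulting categories are saturated, and their classes are determined by $[X]$ and the $n$ local terms.
\end{ex}

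\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \textit{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem[Bi]{Bi} F. Bittner, \textit{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004), 1011--1032.

\bibitem[BK]{BK} A. Bondal and M. Kapranov, \textit{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990), 519--541.

\bibitem[BLL]{BLL} A. Bondal, M. Larsen and V. Lunts, \textit{Grothendieck ring of pretriangulated categories}, Int. Math. Res. Not. 2004, no. 29, 1461--1495.

\bibitem[CR]{CR} A. Chatzistamatiou and K. R\"ulling, \textit{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory 5 (2011), 693--775.

\bibitem[DKS]{DKS} T. Dyckerhoff, M. Kapranov and V. Schechtman, \textit{$N$-spherical functors and categorification of Euler's continuants}, preprint, 2023.

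\bibitem[Hu]{Hu} D. Huybrechts, \textit{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[KL]{KL} A. Kuznetsov and V. Lunts, \textit{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. 2015, no. 13, 4536--4625.

\bibitem[LS]{LS} H.-Y. Lin and E. Shinder, \textit{Motivic invariants of birational maps}, Ann. of Math. (2) 199 (2024), 445--478.

\bibitem[LuS]{LuS} V. Lunts and O. Schn\"urer, \textit{Smoothness of equivariant derived categories}, Proc. Lond. Math. Soc. (3) 108 (2014), 1226--1276.

\bibitem[Mu]{Mu} S. Mukai, \textit{Fourier functor and its application to the moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. 10 (1987), 515--550.

\bibitem[Or]{Or} D. Orlov, \textit{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016), 59--105.

\bibitem[TT]{TT} R. Thomason and T. Trobaugh, \textit{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol. III, Birkh\"auser, 1990, 247--435.

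\bibitem[To]{To} B. To\"en, \textit{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. 189 (2012), 581--652.

\end{thebibliography}

\end{document}
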